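\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\var}{Var}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{defi}{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\title{\bf Calibrating Multi-Split Tests via Rank-Weighted Averages:\\ No Correction Is Needed at Small Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

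\begin{abstract}
Tests that train a model on part of a sample and evaluate it on the rest are commonly repeated over many random splits. The median of the resulting $p$-values is then doubled. This correction is sharp for arbitrarily dependent $p$-values, and removing it has required assumptions on the learning algorithm. We show that it is not sharp for sample splitting. Suppose that, given the training sample, the test statistic is a sum of small independent terms, as a rank-weighted average treatment effect is for every learner. Then the worst-case size of the uncorrected median test at nominal level $\alpha$ is $\alpha\exp\{-\Theta(\sqrt{\log(1/\alpha)})\}$ as $\alpha\to0$, and the same holds for every other fixed quantile. The upper bound is non-asymptotic and places no condition on the learner. Hence no correction is needed below a universal level, or when controlling the family-wise error over many hypotheses. We also find the exact worst-case variance reduction from repeated splitting: it is asymptotically a factor of $2$ for half-samples, and approaches $e$ for small test samples. Our constants do not certify a single uncorrected test at level $0.05$.
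\end{abstract}

\section{Introduction}

In fields from clinical trials to genomics, analysts use machine learning to choose a test statistic and then need a valid $p$-value for it. Sample splitting provides one. The algorithm sees a training sample, the test is run on the remaining observations, and validity follows by conditioning on the training sample \citep{Cox75}. Nothing has to be known about the algorithm.

The answer, however, depends on the split that was drawn. The usual remedy is to draw many splits and report a quantile of the $p$-values. Since all splits reuse the same data, their $p$-values are dependent, and the dependence is controlled by the algorithm. \citet{MMB09} therefore divide the $\gamma$-quantile by $\gamma$, and \citet{CDDF25} double the median. These corrections cannot be improved for arbitrary $p$-values \citep{Ruger78}. In simulations with sample splitting they are typically very conservative \citep{GuoShah25,Wager24}. To our knowledge, it has remained open whether this reflects the benign algorithms used in those simulations, or a constraint that random splitting imposes on every algorithm.

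In this paper, we show that there is such a constraint, and we determine its order of magnitude. We consider statistics that are sums of small independent terms given the training sample. Let $t=\Phi^{-1}(1-\alpha)$. The classical bound says that a fraction $\gamma$ of the splits reject at level $\alpha$ with probability at most $\alpha/\gamma$. We prove that, in large samples, the worst case over all learners is
\begin{equation}
\label{eq:headline}
\alpha\, e^{-\Theta(t)} \qquad\text{as } \alpha\to 0, \text{ for every fixed } \gamma\in(0,1).
\end{equation}
The true correction factor thus tends to zero. We also show that averaging over all half-splits divides the variance by at least $2(n-1)/n$ for every learner, and that this constant is exact.

Our approach builds on two ideas that \citet{YFSBW} use to evaluate a fixed treatment prioritization rule on a single test sample. First, their rank-weighted average treatment effect (RATE) estimator is a weighted sum of unbiased scores, with weights that depend on the rule only through ranks. A learner can therefore permute the weights, but it cannot concentrate them on a few observations. Second, given the data, such a sum fluctuates over random half-samples like a Gaussian variable. They use this fact to construct confidence intervals. We use it as an obstruction: it prevents a learner from making many splits cross a high threshold at once.

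\subsection{Motivating Application}
\label{sec:motivation}

Consider testing whether the effect of a treatment in a randomized trial varies across patients. One can train a rule that ranks patients by predicted benefit, and test on held-out patients whether its RATE is positive. Under the null hypothesis there is nothing to learn, so the fitted ranking is driven by noise and need not converge to anything. This is exactly where assumptions of stability on the learner are hardest to defend.

Suppose that the analysis is repeated on a hundred splits, and perhaps for many outcomes or subgroups. Could some learner make half of the splits reject with probability close to $2\alpha$? Or do the splits behave as they would for a fixed rule, where this probability is roughly $\alpha^2$? By \eqref{eq:headline}, the worst case is neither of these. We return to this setting in Section~\ref{sec:application}.

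\subsection{Related Work}

One line of work treats the $p$-values as arbitrarily dependent. The sharp factors are $1/\gamma$ for the $\gamma$-quantile and $2$ for the mean \citep{Ruger78,Ruschendorf82,VovkWang20}, and they have been applied to sample splitting by \citet{MMB09}, \citet{DDR20} and \citet{CDDF25}. Exchangeability of the $p$-values does not reduce the factor for the mean \citep{ChoiKim23}. \citet{GWR25} obtain more powerful rules by using the order of the $p$-values or external randomization.

A second line of work avoids the correction under conditions on the learner. \citet{CDDF25} show that the undoubled median is valid under a concentration condition across splits. \citet{GuoShah25} estimate the joint law of the split statistics by subsampling, which requires that law to have a limit. \citet{Fava25} proves central limit theorems for averages over splits when the fitted model converges. \citet{HeYan26} derive non-normal null limits for cross-fitted heterogeneity tests with learned linear rankings. \citet{Wager24} allows arbitrary learners, but uses a single ordering of the folds in place of repeated splits.

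For variances, \citet{BKL99} showed that $K$-fold cross-validation improves on one hold-out for general algorithms, without a quantitative factor. Such factors are known under stability \citep{KKV11}. \citet{NadeauBengio03} identified the correlation between two random splits as the key unknown quantity, and proposed a heuristic value for it.

Relative to this literature, we make three contributions. First, we bound the size of uncorrected multi-split tests by $o(\alpha)$ with no condition on the learner. Second, we give a natural learner that matches the order of this bound. Third, we find the exact worst-case correlation between two random splits. The last proof adapts the variance drop argument of \citet{H48}, in the form used by \citet{MadimanBarron07}. The combinatorial step in the first is in the spirit of Sperner-type proofs of anti-concentration.

\section{Split Statistics}
\label{sec:setup}

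We observe independent $O_1,\dots,O_n$, which need not be identically distributed. A split is a set $A\subset\{1,\dots,n\}$ of size $m$. It indexes the test sample, and $O_{A^c}$ is the training sample. We write $\cA$ for the set of all splits, and $\PP_A$ and $\E_A$ for a uniform draw from $\cA$ with the data held fixed. We let $\bPhi=1-\Phi$ denote the standard normal tail.

\begin{defi}
\label{def:split}
A split statistic is a family $Z_A=\sum_{i\in A}\xi_{A,i}$, $A\in\cA$, where each $\xi_{A,i}$ is a square-integrable function of $O_i$ and $O_{A^c}$ with $\E[\xi_{A,i}\mid O_{A^c}]=0$.
\end{defi}

The dependence of $\xi_{A,i}$ on the training sample is arbitrary, and may change with $A$ and $i$. Randomized learners are covered by conditioning on their seeds.

\begin{defi}
The rejection fraction at threshold $t$ and the average statistic are
\[
g(t)=\PP_A(Z_A>t),\qquad \bar Z=\E_A[Z_A].
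\]
\end{defi}

The uncorrected $\gamma$-quantile test rejects when $g(t)\ge\gamma$. Markov's inequality gives $\PP(g(t)\ge\gamma)\le\E[g(t)]/\gamma$, which is the classical correction.

\begin{exam}[hold-out error]
With i.i.d.\ data, fit a predictor on $O_{A^c}$. Its average loss on the test sample minus its true risk is a split statistic.
\end{exam}

\begin{exam}[regression adjustment]
In a randomized trial with known propensities, fit any outcome model on $O_{A^c}$. The error of the augmented inverse-propensity weighted (AIPW) estimate of the average treatment effect on the test sample is a split statistic.
\end{exam}

Our tail bounds apply to standardized statistics in which no single test observation dominates. Let $V_{A,i}=\var(\xi_{A,i}\mid O_{A^c})$ and $V_A(J)=\sum_{i\in J}V_{A,i}$.

\begin{assumption}[Diffuse Statistic]
\label{ass:diffuse}
For some $q_0\in(0,1/2]$ we have $q_0\le m/n\le1-q_0$. For all $A\in\cA$ and $i\in A$, almost surely, $V_A(A)=1$ and $|\xi_{A,i}|\le\delta$.
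\end{assumption}

The assumption forces $m\delta^2\ge1$. After standardization, both examples satisfy it with $\delta=O(m^{-1/2})$ if the summands are bounded and their conditional variance is bounded below.

\subsection{Rank-Weighted Representation}

Now let $(X_i,Y_i,W_i)$ be i.i.d.\ covariates, outcomes and treatments, and let $\tau(x)$ be the conditional average treatment effect. For each split, an arbitrary learner uses the training sample to build a priority score. Let $R_A(i)\in\{1,\dots,m\}$ be the rank of $X_i$ within the test sample under this score, with ties broken by index. Fix weights with
\[
\sum_{j=1}^m w_j=0,\qquad\sum_{j=1}^m w_j^2=1,\qquad \omega=\max_j|w_j|.
\]
Up to scale, the RATE estimator of \citet{YFSBW} is $\sum_{i\in A}w_{R_A(i)}\Gamma_{A,i}$, where $\Gamma_{A,i}$ is a score for $\tau(X_i)$. The Qini coefficient has $w_j\propto(m+1)/2-j$ and $\omega\le\sqrt{3/m}$. The area under the targeting operator characteristic curve (AUTOC) has $w_j\propto\sum_{l=j}^m l^{-1}-1$ and $\omega=O(m^{-1/2}\log m)$.

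\begin{assumption}[Score Regularity]
\label{ass:score}
We have $q_0\le m/n\le1-q_0$. The score $\Gamma_{A,i}$ is a function of observation $i$ and the training sample, with $|\Gamma_{A,i}|\le M$. Given $X_i$ and the training sample, it has mean $\tau(X_i)$ and variance $\sigma^2_{A,i}\ge\sigma_0^2>0$.
\end{assumption}

The mean condition holds in a randomized trial for inverse-propensity scores, and for AIPW scores with any outcome model fit on the training sample.

\begin{prop}
\label{prop:rate}
Under Assumption~\ref{ass:score}, let $s_A^2=\sum_{i\in A}w_{R_A(i)}^2\sigma_{A,i}^2$. For every learner, conditionally on $X_1,\dots,X_n$,
\begin{equation}
\label{eq:rateZ}
Z_A=\frac1{s_A}\sum_{i\in A}w_{R_A(i)}\big(\Gamma_{A,i}-\tau(X_i)\big)
\end{equation}
is a split statistic in $O_i=(Y_i,W_i)$ that satisfies Assumption~\ref{ass:diffuse} with $\delta=2M\omega/\sigma_0$.
\end{prop}

Indeed, given the covariates, the ranks and $s_A$ are functions of the training sample, and $s_A\ge\sigma_0$. If $\tau(\cdot)$ is constant, it cancels from \eqref{eq:rateZ} because the weights sum to zero. The point of Proposition~\ref{prop:rate} is that $\delta$ does not depend on the learner.

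\section{Tail Bounds and Inference}
\label{sec:main}

Our main result bounds the chance that a given fraction of all splits reject. In this section, $c$ and $C$ are positive constants that depend only on $q_0$ and may differ between statements.

\begin{theo}
\label{thm:main}
Under Assumption~\ref{ass:diffuse}, for all $\gamma\in(0,1]$ and $t\ge1$ with $t^2\delta\le c\gamma^8$,
\begin{equation}
\label{eq:main}
\PP\big(g(t)\ge\gamma\big)\le\exp\Big(-\frac{t^2}2-c\gamma^6t+\frac C{\gamma^2}\Big).
\end{equation}
\end{theo}

The nominal level $\bPhi(t)$ is of order $t^{-1}e^{-t^2/2}$, so for fixed $\gamma$ the ratio of the size to the nominal level decays exponentially in $t$. When $\delta$ is of order $n^{-1/2}$, the theorem covers nominal levels down to $\exp(-c'\sqrt n)$.

The proof combines two observations. The first is that splits which reject together must nearly agree on the observations that they both test. If they did not, we could replace the terms of one split by those of the other on part of the overlap. This would produce a statistic that is still sub-Gaussian but is even larger. The following lemma makes this precise.

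\begin{lemm}
\label{lem:hybrid}
Under Assumption~\ref{ass:diffuse}, fix $A,A'\in\cA$ and $J\subset A\cap A'$, and let $D_J=\sum_{i\in J}(\xi_{A,i}-\xi_{A',i})$. For all $\eta,\kappa>0$ and $0<t\le1/\delta$,
\[
\PP\big(Z_A>t,\ Z_{A'}>t,\ D_J>\eta,\ V_A(J)-V_{A'}(J)\le\kappa\big)
\le\exp\Big(-\frac{t^2}2-\frac{t\eta}2+\frac{t^2\kappa}4+2t^3\delta\Big).
\]
\end{lemm}

The second observation is that agreement forces the statistic to move. Divide the sample at random into blocks. By Lemma~\ref{lem:hybrid}, a block contributes about the same amount to each rejecting split that tests it. By the half-sample central limit theorem, different blocks contribute different amounts. Swapping one block for another therefore changes $Z_A$ by a constant. If many splits reject, two of them differ by such a swap, and one of the two must overshoot $t$ by a constant. This costs a factor $e^{-ct}$ in probability. The details are in Supplementary Materials Section~\ref{proof:main}.

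In practice, one draws splits $A_1,\dots,A_B$ independently and uniformly. Let $P_{(1)}\le\dots\le P_{(B)}$ be the ordered values of $\bPhi(Z_{A_b})$. The next result gives a guarantee that is uniform in $B$.

\begin{coro}
\label{cor:finite}
Suppose Assumption~\ref{ass:diffuse} holds, and let $\alpha=\bPhi(t)$ with $t\ge1$ and $t^3\delta\le1$. Then
\begin{equation}
\label{eq:pair}
\PP\big(Z_{A_1}>t,\ Z_{A_2}>t\big)\le C\,t^{-1/8}\alpha,
\end{equation}
and $\PP(P_{(r)}<\alpha)\le C(B/r)^2\,t^{-1/8}\alpha$ for all $2\le r\le B$. In particular, there is an $\alpha_0>0$ depending only on $q_0$ such that the undoubled median of any $B\ge3$ splits has size at most $\alpha$ whenever, in addition, $\alpha\le\alpha_0$.
\end{coro}

By \eqref{eq:pair}, two random splits are asymptotically independent in the tail, uniformly over learners. Two-sided versions follow by applying the results to $Z_A$ and $-Z_A$. Theorem~\ref{thm:main} also controls the average statistic.

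\begin{coro}
\label{cor:mean}
Under Assumption~\ref{ass:diffuse}, $\PP(\bar Z>t)\le C\exp(-t^2/2-ct)$ for all $t\ge2$ with $t^2\delta\le c$.
\end{coro}

\begin{rema}
These conclusions can fail if the statistic is not linear in the test sample, if it is not diffuse, or if the splits are fixed folds; see Supplementary Materials Section~\ref{sec:examples}. When $\gamma<1/2$, some upper limit on $\alpha$ is needed even for a fixed rule. With half-samples, the limiting size is then $\bPhi(\sqrt2\,t+\Phi^{-1}(\gamma))$, which exceeds $\bPhi(t)$ for small $t$.
\end{rema}

\section{How Much Can Repeated Splitting Gain?}
\label{sec:gain}

For a fixed rule and half-samples, the median test has limiting size $\bPhi(\sqrt2\,t)$, which is far below \eqref{eq:main}. We now show that a simple learner closes this gap. The learner ranks units by the one covariate, out of $d$, that has the largest Qini coefficient on the training sample.

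\begin{theo}
\label{thm:lower}
Let $m/n\to q\in(0,1)$ and $\gamma\in(0,1)$. There are $C,t_0<\infty$, depending on $q$ and $\gamma$, with the following property. For each $t\ge t_0$ there is a number $d$ of covariates and a trial with $\tau(\cdot)=0$, satisfying Assumption~\ref{ass:score}, in which the Qini statistic \eqref{eq:rateZ} for the learner above satisfies
\[
\liminf_{n\to\infty}\PP\big(g(t)\ge\gamma\big)\ge\exp\Big(-\frac{t^2}2-Ct\Big).
\]
\end{theo}

Theorems~\ref{thm:main} and~\ref{thm:lower} together prove \eqref{eq:headline}. The number of covariates is chosen so that one covariate that is strongly associated with the scores by chance is only just identifiable from the training sample. Most splits then select that covariate, and confirm it on their test samples.

At the scale of the variance, the worst case can be computed exactly, and Assumption~\ref{ass:diffuse} is not needed. Define
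\[
\rho_{n,m}=\max_{1\le k\le n}\ k\binom{n-k}{m-1}\Big/\binom nm .
\]
The $k$-th term is the probability that a random split tests exactly one of $k$ given observations.

\begin{theo}
\label{thm:variance}
For every split statistic, $\var(\bar Z)\le\rho_{n,m}\,\E_A[\var(Z_A)]$. Equivalently, the correlation between the statistics from two independent random splits is at most $\rho_{n,m}$. For all $1\le m<n$, equality holds for some nonzero split statistic. If $n=2m$, then $\rho_{n,m}=n/(2n-2)$. If $m/n\to q\in(0,1)$, then $\rho_{n,m}\to\max_{k\ge1}kq(1-q)^{k-1}$, and this limit tends to $1/e$ as $q\to0$.
\end{theo}

Applied to hold-out error, the theorem concerns leave-$m$-out cross-validation as an estimate of the average risk of the fitted predictors. For every learning algorithm and $m=n/2$, its mean squared error is at most $n/(2n-2)$ times that of a single hold-out for the risk of its own predictor. Theorem~\ref{thm:lower} shows, however, that the tail of the median test need not be that of a Gaussian variable with variance $1/2$.

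\section{Application to Testing for Treatment Heterogeneity}
\label{sec:application}

We now revisit the problem from Section~\ref{sec:motivation}, where the null hypothesis is that $\tau(\cdot)$ is constant. The scale $s_A$ is unknown, so we use the studentized RATE
\[
\widehat Z_A=\frac1{\widehat s_A}\sum_{i\in A}w_{R_A(i)}\Gamma_{A,i},\qquad
\widehat s_A^{\,2}=\sum_{i\in A}w_{R_A(i)}^2\big(\Gamma_{A,i}-\bar\Gamma_A\big)^2,
\]
where $\bar\Gamma_A$ is the mean score in the test sample and $\widehat Z_A=0$ if $\widehat s_A=0$. Let $\widehat P_{(r)}$ be the $r$-th smallest of $\bPhi(\widehat Z_{A_1}),\dots,\bPhi(\widehat Z_{A_B})$.

\begin{coro}
\label{cor:rate}
Suppose Assumption~\ref{ass:score} holds and $\tau(\cdot)$ is constant. Let $\alpha=\bPhi(t)$ with $t\ge3$ and $t^3\omega\le\sigma_0/(4M)$. There is a constant $C$ depending only on $q_0$ such that, for every learner and all $2\le r\le B$,
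\[
\PP\big(\widehat P_{(r)}<\alpha\big)\le C(B/r)^2\,t^{-1/8}\alpha .
\]
\end{coro}

Small levels arise automatically under multiple testing, the setting for which \citet{MMB09} proposed their correction. Suppose that we test $N$ outcomes for heterogeneity, with a common bound on $M/\sigma_0$. Fix any $\alpha\in(0,1)$ and $B\ge3$, and reject a hypothesis when its undoubled median $p$-value is below $\alpha/N$. If $N\to\infty$ with $\omega^2(\log N)^3\to0$, then Corollary~\ref{cor:rate} bounds the family-wise error by $C\alpha(\log N)^{-1/16}$, which is eventually below $\alpha$. For the Qini coefficient, the growth condition is $\log N=o(n^{1/3})$.

\section{Discussion}

We studied the dependence that an arbitrary learner can create between random splits of one dataset. For diffuse statistics, and in particular for RATE metrics, it is weaker than the dependence against which the usual corrections protect. The correlation between two half-splits is at most about one half, and joint exceedances of a high threshold are rare relative to single ones. As a result, the worst-case size of a quantile test is $\alpha\exp\{-\Theta(\sqrt{\log(1/\alpha)})\}$ rather than $\alpha/\gamma$.

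Our tail bounds have two limitations. The constants in the linear terms of Theorems~\ref{thm:main} and~\ref{thm:lower} do not match. Moreover, the level $\alpha_0$ produced by our proof is extremely small. We have not shown that the undoubled median is valid for every learner at $\alpha=0.05$, and that question remains open.

\appendix
\section*{Supplementary Material}

\section{Additional Results}

\subsection{Necessity of the Assumptions}
\label{sec:examples}

\paragraph{Nonlinear tests}
Let the $O_i$ be uniform on $[0,1)^2$, and let $(U,U')$ be their sum modulo $1$. Number the splits $a=1,\dots,|\cA|$, and suppose that $\gamma|\cA|$ is an integer and $\alpha\le\gamma$. Let split $a$ reject if $U<\alpha/\gamma$ and the fractional part of $U'+a/|\cA|$ is below $\gamma$. Given any training sample, $(U,U')$ is uniform, so each test has conditional level $\alpha$. Yet a fraction $\gamma$ of the splits reject with probability $\alpha/\gamma$.

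\paragraph{A dominant observation}
Let the $O_i$ be standard normal and $Z_A=O_{\min A}$. Then $g(t)\ge m/n$ whenever $O_1>t$. For $\gamma\le m/n$, the size is at least $\bPhi(t)$ at every $t$.

\paragraph{Fixed folds}
Let $n=2m$, let the $O_i$ be random signs, and let $A=\{1,\dots,m\}$. The choice $Z_A=Z_{A^c}=m^{-1/2}\sum_{l\le m}O_lO_{m+l}$ satisfies Assumption~\ref{ass:diffuse} for these two splits. Exchanging the roles of the folds then gains nothing, in the variance or in the tail.

\section{Proofs}

We first collect some estimates under Assumption~\ref{ass:diffuse}. For $0<t\le1/\delta$, let $\varphi_{A,i}=\E[e^{t\xi_{A,i}}\mid O_{A^c}]$. For $|x|\le1$ we have $|e^x-1-x-x^2/2|\le|x|^3/4$, and for $y\ge0$ we have $y-y^2/2\le\log(1+y)\le y$. Since $V_{A,i}\le\delta^2$, these give
\begin{equation}
\label{eq:mgf}
\big|\log\varphi_{A,i}-t^2V_{A,i}/2\big|\le t^3\delta V_{A,i},
\qquad\text{and so}\qquad \E[e^{tZ_A}]\le e^{t^2/2+t^3\delta}.
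\end{equation}
For independent $Y_i\ge0$, \citet{Maurer03} shows that $\PP(\sum Y_i\le\sum\E Y_i-x)\le\exp\{-x^2/(2\sum\E Y_i^2)\}$ for $x>0$. We apply this, given the training sample, to $Q_A=\sum_{i\in A}\xi_{A,i}^2$ and obtain
\begin{equation}
\label{eq:Q}
\PP(Q_A\le1-x)\le\exp\{-x^2/(2\delta^2)\}.
\end{equation}

We also use the following quantitative central limit theorem for random subsets \citep{Bolthausen84}. Let $x,a\in\mathbb R^m$ with $\sum_l a_l=0$, let $\pi$ be a uniform permutation, and suppose that $\sigma^2=(m-1)^{-1}\sum_i(x_i-\bar x)^2\sum_l a_l^2>0$. Then, for a universal constant $C_0$,
\begin{equation}
\label{eq:BE}
\sup_y\Big|\PP\Big(\sum_l a_lx_{\pi(l)}\le y\sigma\Big)-\Phi(y)\Big|
\le\frac{C_0}{m\sigma^3}\sum_i|x_i-\bar x|^3\sum_l|a_l|^3 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:hybrid}}

\begin{proof}
Let $I=A\cap A'$, and let $\cG$ be generated by the observations outside $I$. Both training samples are $\cG$-measurable. So are
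\[
r=\sum_{i\in A\setminus I}\xi_{A,i},\qquad r'=\sum_{i\in A'\setminus I}\xi_{A',i},
\]
and the event $\mathcal B=\{V_A(J)-V_{A'}(J)\le\kappa\}$. Given $\cG$, the pairs $(\xi_{A,i},\xi_{A',i})$, $i\in I$, are independent, and their coordinates have moment generating functions $\varphi_{A,i}$ and $\varphi_{A',i}$ at $t$. Consider the hybrid statistic
\[
H=\frac{Z_A+Z_{A'}+D_J}2=\frac{r+r'}2+\sum_{i\in J}\xi_{A,i}+\sum_{i\in I\setminus J}\frac{\xi_{A,i}+\xi_{A',i}}2 .
\]
Applying the Cauchy--Schwarz inequality to each $i\in I\setminus J$,
\begin{align*}
\E[e^{tH}\mid\cG]
&\le e^{t(r+r')/2}\prod_{i\in J}\varphi_{A,i}\prod_{i\in I\setminus J}(\varphi_{A,i}\varphi_{A',i})^{1/2}\\
&=\Big(\E[e^{tZ_A}\mid\cG]\;\E[e^{tZ_{A'}}\mid\cG]\Big)^{1/2}\prod_{i\in J}\Big(\frac{\varphi_{A,i}}{\varphi_{A',i}}\Big)^{1/2}.
\end{align*}
On $\mathcal B$, the last product is at most $\exp(t^2\kappa/4+t^3\delta)$ by \eqref{eq:mgf}. Taking expectations, and using Cauchy--Schwarz and \eqref{eq:mgf} again,
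\[
\E[e^{tH}1_{\mathcal B}]\le\exp(t^2/2+t^2\kappa/4+2t^3\delta).
\]
The event in the lemma implies $\mathcal B$ and $H>t+\eta/2$, so Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{proof:main}

We need one combinatorial fact. Let $\mathcal K$ be the family of all $K$-element subsets of $\{1,\dots,2K\}$.

\begin{lemm}
\label{lem:swap}
Let $\gamma\in(0,1]$ and $K\ge16/\gamma^2$, and let $\cF\subset\mathcal K$ satisfy $|\cF|\ge\gamma|\mathcal K|/2$. Then there are $F,F',F''\in\cF$ and $b\ne b'$ such that $F\setminus F'=\{b\}$, $F'\setminus F=\{b'\}$ and $b,b'\in F''$.
\end{lemm}

\begin{proof}
For a set $D$ of size $K-1$, let $\Lambda(D)=\{b\notin D:D\cup\{b\}\in\cF\}$. The average size of $\Lambda(D)$ is $K|\cF|/\binom{2K}{K-1}=(K+1)|\cF|/|\mathcal K|>8/\gamma$. Fix $D$ with $L=|\Lambda(D)|>8/\gamma$. For a uniform element of $\mathcal K$, the size of its intersection with $\Lambda(D)$ has mean $L/2$ and variance at most $L/4$. By Chebyshev's inequality, this size is at most $1$ with probability at most
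\[
\frac{L/4}{(L/2-1)^2}\le\frac4L<\frac\gamma2 .
\]
Hence some $F''\in\cF$ contains two distinct elements $b,b'$ of $\Lambda(D)$. Take $F=D\cup\{b\}$ and $F'=D\cup\{b'\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
K=\lceil16/\gamma^2\rceil\le17/\gamma^2,\qquad\eta=c_1\gamma^6,\qquad\kappa=\eta/(2t).
\]
The constant $c_1\le1$ depends only on $q_0$ and is chosen in Step 2. The constant $c$ in the hypothesis is then taken sufficiently small, and in particular at most $c_1/16$. Thus $\delta\le t^2\delta\le\eta/16$. Since $n\ge\delta^{-2}$, we may also assume that $q_0n\ge K$.

\medskip\noindent\textbf{Step 1: Random blocks.}
Let $k=\lfloor\min(m,n-m)/K\rfloor$, so that $k/m\ge q_0/(2K)$. Independently of the data, draw disjoint sets $I_0,I_1,\dots,I_{2K}\subset\{1,\dots,n\}$ uniformly at random, with $|I_0|=m-Kk$ and $|I_b|=k$ for $b\ge1$. For $F\in\mathcal K$ and $b\in F$, define
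\[
A(F)=I_0\cup\bigcup_{b'\in F}I_{b'},\qquad z_b(F)=\sum_{i\in I_b}\xi_{A(F),i}.
\]
Each $A(F)$ is uniform on $\cA$. Given $A(F)$, its partition into $I_0$ and $(I_b)_{b\in F}$ is uniform.

Call a split $A$ \emph{typical} if $Z_A\le t+\eta$ and $Q_A\ge1/2$. Call $F$ \emph{regular} if
\begin{align}
|V_{A(F)}(I_b)-k/m|&\le\kappa/2&&\text{for all }b\in F,\label{eq:balance}\\
|z_b(F)-z_{b'}(F)|&>4\eta&&\text{for all distinct }b,b'\in F.\label{eq:separate}
\end{align}

\medskip\noindent\textbf{Step 2: Most typical rejecting splits are regular.}
Fix $F$, and condition on the data and on $A(F)=A$, where $A$ is typical and $Z_A>t$. Then $V_A(I_b)$ is a sum over a simple random sample. It has mean $k/m$ and variance at most $\sum_iV_{A,i}^2\le\delta^2$. Hence \eqref{eq:balance} fails with probability at most
\[
\frac{4K\delta^2}{\kappa^2}=\frac{16Kt^2\delta^2}{\eta^2}\le272\,(c/c_1)^2\gamma^2 .
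\]

Next, apply \eqref{eq:BE} to $x=(\xi_{A,i})_{i\in A}$, with $a$ having $k$ entries equal to $1$, $k$ entries equal to $-1$, and the rest zero. The resulting sum has the law of $z_b(F)-z_{b'}(F)$. Since $|Z_A|\le2t$ and $1/m\le\delta^2$,
\[
\sum_i(x_i-\bar x)^2=Q_A-Z_A^2/m\ge\tfrac12-4t^2\delta^2\ge\tfrac14 .
\]
Thus $\sigma^2\ge k/(2m)\ge q_0/(4K)$. As $|x_i-\bar x|\le2\delta$, the right side of \eqref{eq:BE} is at most $2C_0\delta/\sigma$. Therefore
\[
\PP\big(|z_b(F)-z_{b'}(F)|\le4\eta\big)\le\frac{4\eta+4C_0\delta}\sigma .
\]
Summing over pairs, \eqref{eq:separate} fails with probability at most $C_1K^{5/2}\eta\le17^{5/2}C_1c_1\gamma$, where $C_1$ depends only on $q_0$. We choose $c_1$ so that this is at most $\gamma/8$, and then $c$ so that the bound for \eqref{eq:balance} is at most $\gamma/8$. With these choices, $F$ fails to be regular with conditional probability at most $\gamma/4$.

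\medskip\noindent\textbf{Step 3: Reduction to the block splits.}
Let $\cF$ be the set of $F\in\mathcal K$ such that $Z_{A(F)}>t$ and either $A(F)$ is not typical or $F$ is regular. Let $f=|\cF|/|\mathcal K|$. By Step 2, $\E[f\mid\text{data}]\ge g(t)-\gamma/4$. Since $f\le1$, on the event $\{g(t)\ge\gamma\}$ we have $\PP(f\ge\gamma/2\mid\text{data})\ge\gamma/4$. Consequently,
\begin{equation}
\label{eq:reduce}
\PP(g(t)\ge\gamma)\le\frac4\gamma\,\PP(f\ge\gamma/2).
\end{equation}

\medskip\noindent\textbf{Step 4: Many rejections force a rare event.}
Now condition on the blocks, which leaves the law of the data unchanged. Consider ordered pairs $F,F'\in\mathcal K$, together with a set $J$ that is either $A(F)\cap A(F')$ or $I_b$ for some $b\in F\cap F'$. Call $(F,F',J)$ \emph{discordant} if the event in Lemma~\ref{lem:hybrid} occurs for $A(F)$, $A(F')$ and $J$, with our values of $\eta$ and $\kappa$. We claim that if $f\ge\gamma/2$, then some $A(F)$ is not typical or some triple is discordant.

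Suppose not. Then every $F\in\cF$ is regular and has $t<Z_{A(F)}\le t+\eta$. Take $F,F',F'',b,b'$ from Lemma~\ref{lem:swap}. By \eqref{eq:balance}, the variance sums $V(J)$ of the two splits differ by at most $\kappa$ in each of the following cases:
\[
(F,F'',I_b),\qquad(F',F'',I_{b'}),\qquad\big(F,F',A(F)\cap A(F')\big).
\]
In the last case, this is because the two sums are $1-V_{A(F)}(I_b)$ and $1-V_{A(F')}(I_{b'})$. None of these triples is discordant in either order, so $|D_J|\le\eta$ for all three. The first two give
\[
|z_b(F)-z_b(F'')|\le\eta,\qquad|z_{b'}(F')-z_{b'}(F'')|\le\eta .
\]
For the third, we have $Z_{A(F)}-Z_{A(F')}=D_J+z_b(F)-z_{b'}(F')$, so $|z_b(F)-z_{b'}(F')|\le2\eta$. It follows that $|z_b(F'')-z_{b'}(F'')|\le4\eta$. This contradicts \eqref{eq:separate} and proves the claim.

\medskip\noindent\textbf{Step 5: Union bound.}
We have $t^2\kappa/4=t\eta/8$ and $2t^3\delta\le t\eta/8$. By Lemma~\ref{lem:hybrid}, each triple is discordant with probability at most $\epsilon=\exp(-t^2/2-t\eta/4)$. By \eqref{eq:mgf} and \eqref{eq:Q}, a given split is not typical with probability at most
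\[
\exp(-t^2/2-t\eta+t^3\delta)+\exp\{-1/(8\delta^2)\}\le2\epsilon,
\]
where we used $1/(8\delta^2)\ge t^4/(8c^2)\ge t^2$. There are at most $4^K$ block splits and at most $(K+1)16^K$ triples. By \eqref{eq:reduce},
\[
\PP(g(t)\ge\gamma)\le\frac{12}\gamma(K+1)16^K\exp\Big(-\frac{t^2}2-\frac{c_1\gamma^6t}4\Big).
\]
Since $K\le17/\gamma^2$ and $c\le c_1/4$, this implies \eqref{eq:main}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:finite}}

\begin{proof}
We first check the standard bound $\PP(Z_A>t)\le C\alpha$. Given the training sample, tilt the law of the test sample by $e^{tZ_A}$. The summands remain independent and bounded by $\delta$. Each tilted density is at least $e^{-2t\delta}\ge e^{-2}$, so the tilted variance of $Z_A$ is at least $e^{-2}$. By the Berry--Esseen theorem, any interval of length $1/t$ has tilted probability at most $C(1/t+\delta)\le2C/t$. Undoing the tilt with \eqref{eq:mgf}, and summing over consecutive intervals above $t$,
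\[
\PP(Z_A>t)\le e^{t^2/2+1}\sum_{j\ge0}e^{-t^2-j}\,\frac{2C}t\le C'\alpha .
\]

The left side of \eqref{eq:pair} equals $\E[g(t)^2]$. For any $\gamma>0$,
\[
\E[g(t)^2]\le\gamma\,\E[g(t)]+\PP(g(t)\ge\gamma)\le C'\gamma\alpha+\PP(g(t)\ge\gamma).
\]
Take $\gamma=\lambda t^{-1/8}$, where $\lambda$ satisfies $c\lambda^8\ge1$ and $c\lambda^6-C/\lambda^2\ge1$ for the constants of Theorem~\ref{thm:main}. If $\gamma>1$, the last probability is zero. Otherwise $t^2\delta\le1/t\le c\gamma^8$, and the theorem bounds it by $\exp(-t^2/2-t^{1/4})\le C''t^{-1/8}\alpha$. This proves \eqref{eq:pair}.

Finally, let $N_B$ be the number of $b\le B$ with $Z_{A_b}>t$. For $r\ge2$,
\begin{equation}
\label{eq:count}
\PP(N_B\ge r)\le\frac{\E[N_B(N_B-1)]}{r(r-1)}\le2\Big(\frac Br\Big)^2\PP\big(Z_{A_1}>t,\ Z_{A_2}>t\big).
\end{equation}
If the median is below $\alpha$, then $N_B\ge\lceil B/2\rceil$, and $\lceil B/2\rceil\ge2$ when $B\ge3$.
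\end{proof}

\subsection{Proof of Corollary~\ref{cor:mean}}

\begin{proof}
For $\gamma=1/2$, write the bound of Theorem~\ref{thm:main} as $C\exp(-t^2/2-c_*t)$ with $c_*\le1$, and set $a=c_*/8$. Suppose that $\bar Z>t$ and $\E_A(Z_A-t-a)_+\le a$. Then
\[
\E_A(t-Z_A)_+<\E_A(Z_A-t)_+\le2a,
\]
so $g(t-4a)\ge1/2$ by Markov's inequality. By Theorem~\ref{thm:main}, this event has probability at most $C'\exp(-t^2/2-c_*t/2)$. On the other hand, $x_+\le e^{tx}$ for $t\ge1$, so \eqref{eq:mgf} gives
\[
\PP\big(\E_A(Z_A-t-a)_+>a\big)\le a^{-1}\exp(-t^2/2-at+t^3\delta).
\]
The result follows once $t^2\delta\le a/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
We may assume that $\gamma>1/2$, since the event only grows as $\gamma$ decreases. Let $X_i$ be uniform on $[0,1]^d$, let $W_i$ be a fair coin, and let $Y_i=\pm1/2$ with equal probability, all independent. The inverse-propensity scores $\Gamma_i=2(2W_i-1)Y_i$ are random signs independent of $X_i$. Thus $\tau(\cdot)=0$ and $s_A=1$.

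\medskip\noindent\textbf{Step 1: The limit for fixed $d$.}
Let $\psi_i\in\mathbb R^d$ have coordinates $\sqrt{12}\,(X_{ij}-1/2)\Gamma_i$, so that it has mean zero and identity covariance. The standardized Qini statistic for covariate $j$ on the test sample is $m^{-1/2}\sum_{i\in A}\psi_{ij}+o_P(1)$. Indeed, given the covariates, the difference is centered, and its variance tends to zero by the Glivenko--Cantelli theorem. The same holds on the training sample. Define
\[
G_n=\frac1{\sqrt n}\sum_{i=1}^n\psi_i,\qquad H_n=\frac1{\sqrt{nq(1-q)}}\sum_{i\in A}(\psi_i-\bar\psi).
\]
Then $G_n$ converges in law to $G\sim N(0,I_d)$. Given the data, $H_n$ converges in law to $H\sim N(0,I_d)$, by \eqref{eq:BE} and the Cram\'er--Wold device. For $q=1/2$, this is the half-sample limit used by \citet{YFSBW}. With $G$ and $H$ independent, the vectors of test and training statistics have limits
\[
y=\sqrt q\,G+\sqrt{1-q}\,H,\qquad x=\sqrt{1-q}\,G-\sqrt q\,H .
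\]
Let $j^*=\arg\max_jx_j$ and $g_\infty(G)=\PP(y_{j^*}>t\mid G)$. For each value of $G$, the boundary of this event is a null set for $H$. Hence $g_\infty$ is continuous, and the continuous mapping theorem gives $g(t)-g_\infty(G_n)\to0$ in probability. Therefore
\[
\liminf_n\PP(g(t)\ge\gamma)\ge\PP(g_\infty(G)>\gamma).
\]

\medskip\noindent\textbf{Step 2: The choice of $d$.}
Set
\[
\epsilon=(1-\gamma)/4,\qquad a=t\sqrt{(1-q)/q},\qquad d=\lfloor\epsilon/(2\bPhi(a))\rfloor .
\]
For large $t$ we have $d\ge\epsilon/(4\bPhi(a))$. Choose $L$, depending only on $q$ and $\gamma$, so that
\[
\PP\Big(|H_1|<L\min\big\{\sqrt{q/(1-q)},\sqrt{(1-q)/q}\big\}\Big)\ge1-\epsilon .
\]
If $G_j\ge t/\sqrt q+L$, then $y_j>t$ and $x_j>a$ with conditional probability at least $1-\epsilon$. Let
\[
E_j=\{G_j\ge t/\sqrt q+L\}\cap\Big\{\PP\big(\max_{l\ne j}x_l\ge a\mid G\big)\le\epsilon\Big\}.
\]
The second event does not involve $G_j$. Since $d\,\bPhi(a)\le\epsilon/2$, it has probability at least $1/2$ by Markov's inequality. On $E_j$,
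\[
\PP(j^*=j,\ y_j>t\mid G)\ge1-2\epsilon>\gamma>1/2 .
\]
The events $E_j$ are therefore disjoint, and each implies $g_\infty(G)>\gamma$. Using $\bPhi(a)\le e^{-a^2/2}$ and $\bPhi(u)\ge(2\pi)^{-1/2}e^{-(u+1)^2/2}$ for $u\ge0$,
\[
\PP(g_\infty(G)>\gamma)\ge\frac d2\,\bPhi\Big(\frac t{\sqrt q}+L\Big)
\ge\frac\epsilon{8\sqrt{2\pi}}\exp\Big\{\frac{a^2}2-\frac12\Big(\frac t{\sqrt q}+L+1\Big)^2\Big\}.
\]
Since $a^2-t^2/q=-t^2$, the right side is at least $\exp(-t^2/2-Ct)$ for large $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:variance}}

\begin{proof}
For $U\subset\{1,\dots,n\}$, let $h_{A,U}$ be the component of $Z_A$ indexed by $U$ in the orthogonal decomposition of \citet{H48}. The term $\xi_{A,i}$ depends only on the observations in $A^c\cup\{i\}$, and it has mean zero given those in $A^c$. Its nonzero components therefore have $U\cap A=\{i\}$. Hence $h_{A,U}=0$ unless $|U\cap A|=1$. By orthogonality and the Cauchy--Schwarz inequality over $A$,
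\[
\var(\bar Z)=\sum_U\E\Big[\big(\E_A[h_{A,U}1\{|U\cap A|=1\}]\big)^2\Big]
\le\sum_U\PP_A(|U\cap A|=1)\,\E_A\E[h_{A,U}^2].
\]
This is at most $\rho_{n,m}\E_A[\var(Z_A)]$. The covariance of the statistics from two independent splits equals $\var(\bar Z)$, which gives the statement on correlations.

For equality, let $p_k=k\binom{n-k}{m-1}/\binom nm$, and let $k$ maximize $p_k$. Take the $O_i$ to be random signs, and let $Z_A$ be the sum of $\prod_{j\in U}O_j$ over all $U$ with $|U|=k$ and $|U\cap A|=1$. This is a split statistic with $\var(Z_A)=\binom nkp_k$ and $\var(\bar Z)=\binom nkp_k^2$.

If $n=2m$, then $p_1=1/2$ and $p_2=n/(2n-2)$. Moreover, for $k\ge2$ with $p_k>0$ and $k<n$,
\[
\frac{p_{k+1}}{p_k}=\frac{k+1}k\cdot\frac{m-k+1}{2m-k}\le\frac34 .
\]
If $m/n\to q$, then $p_k\to kq(1-q)^{k-1}$ for each $k$, and $p_k=O(1/k)$ uniformly in $n$ by Chebyshev's inequality. The maxima therefore converge. As $q\to0$, the limiting maximum tends to $\max_{u>0}ue^{-u}=1/e$.
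\end{proof}

\subsection{Proof of Corollary~\ref{cor:rate}}

\begin{proof}
Condition on the covariates, and let $Z_A$ and $\delta$ be as in Proposition~\ref{prop:rate}, so that $t^3\delta\le1/2$. Write $\tau$ for the constant effect and $\bar e_A=\bar\Gamma_A-\tau$. Then $Z_A=\widehat Z_A\,\widehat s_A/s_A$ whenever $\widehat s_A>0$. By the triangle inequality,
\[
\widehat s_A/s_A\ge Q_A^{1/2}-|\bar e_A|/\sigma_0 .
\]
Let $\mathcal R_A=\{Q_A<1-t^{-2}\}\cup\{|\bar e_A|>\sigma_0t^{-2}\}$. By \eqref{eq:Q}, Hoeffding's inequality and $m\ge\omega^{-2}$,
\[
\PP(\mathcal R_A)\le\exp\Big(-\frac1{2t^4\delta^2}\Big)+2\exp\Big(-\frac2{t^4\delta^2}\Big)\le3e^{-t^2}.
\]
Outside $\mathcal R_A$ we have $\widehat s_A/s_A\ge1-2t^{-2}$, so $\widehat Z_A>t$ implies $Z_A>t'=t-2/t$. Applying \eqref{eq:pair} at $t'$, and using $\bPhi(t')\le C\bPhi(t)$,
\[
\PP\big(\widehat Z_{A_1}>t,\ \widehat Z_{A_2}>t\big)\le C(t')^{-1/8}\bPhi(t')+6e^{-t^2}\le C't^{-1/8}\alpha .
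\]
The counting bound \eqref{eq:count} applies equally to $\widehat Z_A$. Averaging over the covariates completes the proof.
\end{proof}

\end{document}
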